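# GAUSSIAN LIMITS FOR GENERALIZED SPACINGS WITH ARBITRARY CONES AND UNBOUNDED SUPPORTS

Claude

*Autonomous unpublished manuscript*

Baryshnikov, Penrose and Yukich proved that empirical $\phi$-divergences built from directed nearest neighbor cells are asymptotically normal when the densities are bounded away from zero and infinity on a convex body and the cone of directions is regular for that body. We obtain their variance asymptotics and central limit theorem for every convex cone and every density comparable to a log-concave one. For balls and for classical spacings the density may be arbitrary. For every other cone, the theorem fails for some density. The main tool is an $L^2$ inequality for averages over the intersections of one convex body with the translates of another.

**1. Introduction.** Let $X_1,\dots,X_n$ be independent with density $f$ on $\mathbb R^d$, and let $G$ be a proposed distribution with density $g$. Fix $k\in\mathbb N$ and an open convex cone $\mathcal K$. Let $C_i$ be the part of the wedge $X_i+\mathcal K$ that is closer to $X_i$ than the $k$th nearest other sample point in that wedge. The *empirical $\phi$-divergence*

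$$\sum_{i=1}^n\phi(nG(C_i))\tag{1.1}$$

measures how well $G$ fits the sample. A half-line $\mathcal K$ gives sum functions of $k$-spacings, and $\mathcal K=\mathbb R^d$ gives statistics of nearest neighbor balls.

Baryshnikov, Penrose and Yukich ([2], Theorem 2.1) found the limiting variance of (1.1) and proved a central limit theorem (CLT) under three restrictions:

- $f$ and $g$ are bounded away from zero and infinity on a common compact convex support $A$.
- For $d\ge2$, the cone is *regular*: the intersections of truncated wedges with $A$ have bounded aspect ratio.
- If $d\geq2$ and $\mathcal K\ne\mathbb R^d$, then $\phi$ is bounded near zero.

The first restriction excludes Gaussian samples. The second excludes every cone other than $\mathbb R^d$ when $A$ is a ball. The third excludes the logarithm.

Our first aim is to remove these restrictions. We allow any cone when $f$ is comparable to a log-concave density, and any $f$ when $\mathcal K=\mathbb R^d$ or $d=1$. The functions $\phi$ and $g/f$ may be unbounded, subject to a moment condition. Our second aim is to locate the limits of such a theorem. We show that $\mathbb R^d$ and the half-lines are the only cones for which it holds for all densities. We also find the exact singularity of $\phi$ that can be allowed on convex bodies when wedges with fewer than $k$ points are counted.

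The difficulty is that, for a cone, one point may be the nearest neighbor of many others. Near the boundary the cells can be long and thin, and many of them, differently oriented, can pass through one point. We control these overlaps by expressing a majorant of each cell in terms of oscillating Gaussians, which convexity makes almost orthogonal. The CLT then follows by a martingale argument.

Section 2 states the results and Section 3 treats particular divergences. Sections 4 and 5 contain the proofs.

## 2. Main results.

### 2.1. *Preliminaries.*

*Notation.* Let $f,g$ be probability densities on $\mathbb R^d$ whose distributions $F,G$ are mutually absolutely continuous, and put $\rho:=g/f$. Let $X,X_1,X_2,\ldots$ be independent with law $F$, and let $\mathcal X_n:=\{X_1,\dots,X_n\}$. We write $|B|$ for Lebesgue measure, $B_r(x)$ for an open ball, $\langle h,\mu\rangle$ for $\int h\,d\mu$, and $\|\cdot\|_p$ for the norm in $L^p(F)$ or of a random variable. The letter $c$ denotes finite positive constants that may change from line to line.

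Let $\Gamma_k$ be a gamma$(k,1)$ variable. Let $\mathcal H$ be a unit intensity Poisson process on $\mathbb R^d$, independent of $X$. Give its points independent uniform marks in $[0,1]$, and let $\mathcal H_s$ consist of those with mark at most $s$.

Throughout, $\phi:(0,\infty)\to\mathbb R$ is Borel and almost everywhere continuous. Let $\phi^*(t)$ be the supremum of $|\phi|$ between $t$ and $1$, and put

$$\mathcal G_k:=\{\phi:\ \mathbb E[\phi^*(\beta\Gamma_k)^2]<\infty\text{ for all }\beta>0\}.$$

This contains the class used in [2], where $\phi^*$ is square integrable on $(0,1)$ and subexponential at infinity.

### 2.2. *Directed cells and $\phi$-divergences.*

Let $\mathcal K$ be a nonempty open convex cone. Put $B_r^{\mathcal K}(x):=x+(\mathcal K\cap B_r(\mathbf 0))$ and $\kappa:=|B_1^{\mathcal K}(\mathbf 0)|$. The *neighbors* of $x$ in $\mathcal X$ are the points of $(x+\mathcal K)\cap\mathcal X\setminus\{x\}$, ordered by distance from $x$. Let $R_j(x,\mathcal X)$ be the distance to the $j$th neighbor, and let $C_j(x,\mathcal X):=B^{\mathcal K}_{R_j(x,\mathcal X)}(x)$. If there are fewer than $j$ neighbors, then $R_j=\infty$ and $C_j=x+\mathcal K$, and we call the cell *incomplete*. The measure studied in [2] is

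$$\nu_n:=\sum_{i=1}^n\phi\big(nG(C_k(X_i,\mathcal X_n))\big)\delta_{X_i}.$$

Let $\nu_n^*$ be the same sum with incomplete cells omitted, as is customary for spacings. As in [2], define $M_{\phi,k}(\beta):=\mathbb E\phi(\beta\Gamma_k)$ and

$$\Delta_{\phi,k}(\beta):=(k+1)M_{\phi,k}(\beta)-kM_{\phi,k+1}(\beta),\tag{2.1}$$

$$V_{\phi,k}(\beta):=M_{\phi^2,k}(\beta)+\int_{\mathbb R^d}\Big(\mathbb E\big[\phi(\beta|C_k(\mathbf 0,\mathcal H\cup y)|)\phi(\beta|C_k(y,\mathcal H\cup\mathbf 0)|)\big]-M_{\phi,k}(\beta)^2\Big)dy.\tag{2.2}$$

### 2.3. *A general CLT.*

We consider two situations:

**(A)** $\mathcal K=\mathbb R^d$ or $d=1$, and $f$ is arbitrary.

**(B)** $\mathcal K$ is arbitrary, and $c^{-1}f_0\le f\le cf_0$ for some log-concave density $f_0$.

Every density allowed in [2] satisfies (B). For $q\ge2$, we say that $(\mathrm M_q)$ holds if $|\phi(t)|\le\Phi(t)+c\log(1+t)$ for a convex $\Phi:(0,\infty)\to[0,\infty)$ such that

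$$\int_0^\infty\|\Phi(s\rho)\|_q^2\,s^{k-1}e^{-\varepsilon s}\,ds<\infty\qquad\text{for all }\varepsilon>0.\tag{2.3}$$

THEOREM 2.1. *Assume either* (A) *and* $(\mathrm M_2)$, *or* (B) *and* $(\mathrm M_q)$ *for some $q>2$. Then for every bounded Borel $h$, as $n\to\infty$,*

$$n^{-1}\operatorname{Var}\langle h,\nu_n^*\rangle\to\sigma^2(h):=\int h^2V_{\phi,k}(\rho)\,dF-\Big(\int h\,\Delta_{\phi,k}(\rho)\,dF\Big)^2<\infty\tag{2.4}$$

*and*

$$n^{-1/2}\big(\langle h,\nu_n^*\rangle-\mathbb E\langle h,\nu_n^*\rangle\big)\xrightarrow{\mathcal D}N(0,\sigma^2(h)).\tag{2.5}$$

*The same conclusions hold for $\nu_n$ provided that*

$$\mathbb E\big[\phi(nG(X_1+\mathcal K))^2\mathbf 1\{R_k(X_1,\mathcal X_n)=\infty\}\big]\to0.\tag{2.6}$$

The hypotheses simplify when the likelihood ratio is bounded. This covers both the setting of [2] and the null hypothesis $g=f$.

THEOREM 2.2. *Assume* (A) *or* (B), *and suppose that $\rho$ is bounded away from zero and infinity. Then* (2.4) *and* (2.5) *hold for every $\phi\in\mathcal G_k$. They also hold for $\nu_n$ in each of the following cases:*

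(i) *$\mathcal K=\mathbb R^d$;*

(ii) *$\phi$ is bounded near zero;*

(iii) *either $d=1$ or $f$ is bounded away from zero and infinity on a compact convex support, and*

$$\int_0^1\phi^*(t)^2\,t^{1/d-1}\,dt<\infty.\tag{2.7}$$

*Condition* (2.7) *is sharp. Suppose that $\phi\ge0$ is nonincreasing on $(0,1]$ and violates it. Then for $f=g$ uniform on a cube and a suitable circular cone, $\mathbb E[\langle1,\nu_n\rangle^2]=\infty$ for every $n$.*

This contains Theorem 2.1 of [2], with no regularity assumption on the cone. The next result shows that no further cone can be added to (A).

THEOREM 2.3. *Let $d\ge2$, $\mathcal K\ne\mathbb R^d$ and $\phi(t)=\min(1,(2-t)^+)$. There is an open set $O$ of unit volume such that, for $f=g=\mathbf 1_O$, the sequence $n^{-\gamma}(\langle1,\nu_n\rangle-a_n)$ is not tight for any $\gamma<1$ and any constants $a_n$. The same is true of $\nu_n^*$.*

Case (B) rests on the following inequality of Hardy type.

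PROPOSITION 2.1. *Let $A,K$ be compact convex subsets of the unit ball with $\mathbf 0\in K$, and put $A_x:=A\cap(x+K)$. For all $\varepsilon>0$, $0<v\le1$ and $u\in L^2(A)$,*

$$\int_{\{x\in A:\,|A_x|\ge v\}}\Big(\frac1{|A_x|}\int_{A_x}u(y)\,dy\Big)^2dx\le c(d,\varepsilon)\,v^{-\varepsilon}\int_Au(y)^2\,dy.$$

REMARKS. (i) (*Related work*) The limit theory for nearest neighbor balls goes back to Bickel and Breiman [4]. The later CLTs of Penrose and Yukich [18] and Ebner, Henze and Yukich [8] cover manifolds, but for untruncated statistics they keep the density bounded away from zero on a compact support. Rates of convergence are given in [14]. Chatterjee [5] proves normal approximation for balls under essentially arbitrary distributions, assuming higher moments and without identifying the variance. Entropy estimators with unbounded support are treated under smoothness conditions in [3, 7], and maximum spacing estimators in [13]. For cones, Penrose and Wade [16] and Georgiou, Tawhari and Wade [9] study the total edge length, for which the boundary can produce non-Gaussian limits.

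(ii) (*Regularity*) Let $A$ be a ball, $d\geq 2$ and $\mathcal K\neq\mathbb R^d$. Choose a hyperplane supporting $\mathcal K$ along a boundary ray. If $x$ lies at depth $s$ below the corresponding pole of $A$, then $A\cap(x+\mathcal K)$ has thickness at most $s$ and diameter of order $\sqrt s$. Thus $\mathcal K$ is not regular, and Theorem 2.2 goes beyond [2] even for uniform samples and bounded $\phi$.

(iii) (*Moment conditions*) Suppose $|\phi|$ is locally bounded, and monotone near $0$ and near $\infty$. Then $\phi\in\mathcal G_k$ exactly when the first term of (2.2) is finite for all $\beta$. Next, suppose $\phi\ge0$ is convex with $\phi(2t)\le c(1+\phi(t))$. Then $(\mathrm M_2)$ follows from $\mathbb E[\phi(\rho(X)\Gamma_k)^2]<\infty$, so under (A) only the second moment of the limiting summand is needed. We do not know whether $q=2$ suffices under (B) when $\rho$ is not bounded away from zero and infinity.

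## 3. Applications.

In this section, take $q=2$ under (A) and any $q>2$ under (B).

3.1. *Logarithms of spacings.* For $\phi=\log$, use $\Phi(t)=\max(-\log t,0)$. The variable in Lemma 4.7 below satisfies $D(\beta,\mathcal H)=D(1,\mathcal H)+\log\beta$, which gives the following.

COROLLARY 3.1. *If $\phi=\log$ and $\log\rho\in L^q(F)$, then* (2.4) *and* (2.5) *hold, with*

$$\sigma^2(1)=V_{\log,k}(1)-\Delta_{\log,k}(1)^2+\operatorname{Var}[\log\rho(X)].$$

Under (A), the only hypothesis is that the last variance be finite. For classical spacings, earlier results concern uniform samples [11], the case $k=1$ (see [19] and its discussion in [2]), and densities bounded away from zero and infinity [2].

3.2. *Information gain and log-likelihood.* Take $\Phi=\phi$ when $\phi$ is convex and nonnegative, and $\Phi(t)=1+t\log^+t$ when $\phi(t)=t\log t$.

COROLLARY 3.2. *Conclusions* (2.4) *and* (2.5) *hold in the following cases:*

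- *$\phi(t)=t^r$ with $r\ge1$ or $-k/2<r<0$, and $\rho^r\in L^q(F)$;*
- *$\phi(t)=2(1-\sqrt t)^2$ and $\rho\in L^q(F)$;*
- *$\phi(t)=(t-1)^2/2$ and $\rho^2\in L^q(F)$;*
- *$\phi(t)=t\log t$ and $\rho\log^+\rho\in L^q(F)$.*

**4. Proof of Theorem 2.1.** We show that the cost of adding one point is uniformly square integrable and asymptotically local. We then apply the martingale method of Kesten and Lee [12] and Penrose and Yukich [17], revealing one sample point at a time. Proposition 2.1 is assumed here and proved in Section 5.

4.1. *Averages over cells of given probability.* For $t>0$, put

$$W_t(x):=\{y\in x+\mathcal K:F(B^{\mathcal K}_{|y-x|}(x))\le t\},\qquad T_tu(x):=\frac1t\int_{W_t(x)}u\,dF.$$

Since $r\mapsto F(B_r^{\mathcal K}(x))$ is continuous, $F(W_t(x))=\min(t,F(x+\mathcal K))$. In particular $T_t1\le1$. The adjoint of $T_t$ in $L^2(F)$ is

$$T_t^*b(y)=\frac1t\int\mathbf 1\{y\in W_t(x)\}\,b(x)\,F(dx).$$

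Under (B) we take $f_0$ upper semicontinuous, and we use the standard bound $f_0(x)\le ce^{-|x|/c}$.

LEMMA 4.1. *There are $\delta>0$ and Borel sets $E_t$ such that $F(E_t^c)\le ct^\delta$ and $T_t^*\mathbf 1_{E_t}\le c$ for all $t>0$. Under* (A) *one can take $E_t=\mathbb R^d$.*

PROOF. Under (A) this is Stone's argument [20]. Cover $\mathbb R^d\setminus\{y\}$ by finitely many cones with apex $y$ and angular diameter less than $\pi/3$. Suppose that $x$ is in one of them and $y\in W_t(x)$. The part of that cone within distance $|x-y|$ of $y$ lies in $B^{\mathcal K}_{|y-x|}(x)$ up to a null set, so it has $F$-measure at most $t$. Hence the set of such $x$ in each cone has $F$-measure at most $t$.

Under (B) we may assume that $t$ is small, since $T_t^*1\le1/t$. Put $r=t^{1/(2d)}$. Let $E_t$ be the set of $x$ with $f_0(x)\ge t^{1/4}$ and $f_0(x+z)\ge f_0(x)/2$ for every vertex $z$ of $[-r,r]^d$. We have $F(f_0<t^{1/4})\le ct^{1/8}\int\sqrt{f_0}$. Since $f_0$ is unimodal on lines and decays exponentially, $\int|f_0(x+z)-f_0(x)|\,dx\le c|z|$. Thus $F(E_t^c)\le c(t^{1/8}+r)$.

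For $x\in E_t$, log-concavity gives $f_0(x)/2\le f_0\le2f_0(x)$ on $B_r(x)$, so $F(B_r^{\mathcal K}(x))\ge t^{3/4}/c>t$. If $y\in W_t(x)$, it follows that $|x-y|<r$, that $f(x)\le cf_0(y)$, and that $f_0(y)|x-y|^d\le ct$. For fixed $y$, such $x$ have total $F$-measure at most $ct$. □

LEMMA 4.2. *Under* (B), *$\|T_tu\|_2\le c_\varepsilon t^{-\varepsilon}\|u\|_2$ for all $\varepsilon>0$ and $0<t\le1$.*

PROOF. After changing $t$ by a constant factor we may assume that $f=f_0$. We may also assume that $t$ is small. Put $\ell=\log(1/t)$. We must bound the operator on $L^2(dx)$ with kernel

$$t^{-1}\sqrt{f(x)f(y)}\,\mathbf 1\{y\in W_t(x)\}.\tag{4.1}$$

The convex body $A=\{f\ge t^4\}$ lies in $B_{c\ell}(\mathbf 0)$, and $F(A^c)\le t^2\int\sqrt f$. So the part of (4.1) outside $A\times A$ has bounded Hilbert–Schmidt norm.

For $x\in A$, let $r$ be the largest number in $(0,\operatorname{diam}A]$ with $F(B_r^{\mathcal K}(x))\le t$. Then $r\ge t^{1/d}/c$. Let $K_r$ be the closure of $B_r^{\mathcal K}(\mathbf 0)$. The set $C=A\cap(x+K_r)$ contains $A\cap W_t(x)$, and $F(C)\le t$.

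Let $y_0$ maximize $f$ on $C$. On the subset $y_0+(C-y_0)/\ell$ of $C$, log-concavity gives $f\ge f(y_0)^{1-1/\ell}t^{4/\ell}\ge f(y_0)/c$. Hence $f(y_0)|C|\le ct\ell^d$.

Choose a power of two $r'\in[r,2r)$ and put $C'=A\cap(x+K_{r'})$. Then $C\subset C'\subset x+2(C-x)$. On $A\times A$, the kernel (4.1) is therefore at most $c\ell^d\mathbf 1_{C'}(y)/|C'|$.

The $x$ with $|C'|<t^2$ contribute a bounded Hilbert–Schmidt norm to (4.1). For the remaining $x$, rescale by $1/(c\ell)$ and apply Proposition 2.1 with $v=t^2/(c\ell)^d$, once for each of the $O(\ell)$ values of $r'$. □

From now on, let $p=q=2$ under (A), and fix $p\in(2,q)$ under (B).

LEMMA 4.3. *Uniformly in $t>0$,*

$$\|T_t^*b\|_2\le c\|b\|_p,\qquad\|T_tu\|_p\le c\|u\|_q,\qquad\|\log(1+T_t\rho)\|_{2p}\le c.$$

PROOF. Take $u\ge0$. For $a\ge1$, Jensen's inequality gives $(T_tu)^a\le T_t(u^a)$, so Lemma 4.1 yields $\|\mathbf 1_{E_t}T_tu\|_a\le c\|u\|_a$. The case $a=1$, together with $T_t\rho\le1/t$ and $F(E_t^c)\le ct^\delta$, proves the third bound. The case $a=2$ proves the first two bounds under (A).

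Under (B), let $r<2$. For $t\le1$, Hölder's inequality and Lemma 4.2 give

$$\|\mathbf 1_{E_t^c}T_tu\|_r\le F(E_t^c)^{1/r-1/2}\|T_tu\|_2\le c\|u\|_2.$$

Thus $\|T_tu\|_r\le c\|u\|_2$ for all $t$, the case $t>1$ being trivial. Duality gives the first bound. Applying this estimate to $u^{q/2}$ with $r=2p/q$, and using Jensen's inequality, gives the second. □

4.2. *Uniform integrability of the add-one cost.* Let $S_n(\mathcal X):=\sum_{x\in\mathcal X}h(x)\phi(nG(C_k(x,\mathcal X)))$, with incomplete cells omitted in the case of $\nu_n^*$. Put

$$D_n:=S_n(\mathcal X_n)-S_n(\mathcal X_{n-1}).$$

We assume that $|h|\le1$ and $n\ge2k+6$.

For $l\in\mathbb Z$, let $t_l=2^l/n$. Let $J_{i,l}$ be the indicator of the event that $F(X_i+\mathcal K)>t_l/2$ and that $\mathcal X_n\setminus\{X_i\}$ has at least $k$ points in $W_{t_l}(X_i)$ and at most $k$ points in $W_{t_l/2}(X_i)$. For a sequence $b=(b_l)$ of nonnegative functions, put

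$$Z(b):=\sum_lb_l(X_n)J_{n,l}+\sum_l\sum_{i<n}b_l(X_i)J_{i,l}\mathbf 1\{X_n\in W_{t_l}(X_i)\}.$$

LEMMA 4.4. *With $\pi_l:=2^{kl}\exp(-2^l/10)$, we have $\mathbb E[Z(b)^2]\le c\sum_l\pi_l\|b_l\|_p^2$.*

PROOF. Square each of the two sums separately. Consider the product of the terms indexed by $(i,l)$ and $(i',l')$, where $u':=2^{l'}\le u:=2^l$. Condition on $X_i,X_{i'},X_n$, with $F(X_i+\mathcal K)>t_l/2$.

For $0\le j\le k$, the probability that the remaining points put at least $j$ points in $W_{t_{l'}}(X_{i'})$ and at most $k$ in $W_{t_l/2}(X_i)$ is at most

$$2^k(u')^je^{-u/8}.\tag{4.2}$$

To see this, take a union bound over the choice of $j$ points. At least $n/2$ points are left, and $P[\mathrm{Bin}(m,\theta)\le k]\le2^ke^{-m\theta/2}$.

We now sum over the indices $i,i'$, omitting the common factor $ce^{-u/8}$.

- If $i=i'=n$, use $j=k$ to get $(u')^k\int b_lb_{l'}\,dF$.
- If $i=i'<n$, use $j=k-1$ and integrate over $X_n\in W_{t_{l'}}(X_i)$. This gives the same bound.
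- If $i\ne i'$, and either $k=1$ or $X_i\notin W_{t_{l'}}(X_{i'})$, use $j=k-1$ to get $u(u')^k\int(T_{t_l}^*b_l)(T_{t_{l'}}^*b_{l'})\,dF$.
- If $i\ne i'$, $k\ge2$ and $X_i\in W_{t_{l'}}(X_{i'})$, use $j=k-2$ and integrate over $X_n\in W_{t_{l'}}(X_{i'})$. This gives $(u')^k\int b_l\,T_{t_{l'}}^*b_{l'}\,dF$.

By Lemma 4.3, the pair $(l,l')$ contributes at most

$$c(u')^k(1+u)e^{-u/8}\|b_l\|_p\|b_{l'}\|_p\le c\,2^{-k(l-l')/2}\sqrt{\pi_l\pi_{l'}}\,\|b_l\|_p\|b_{l'}\|_p.$$

Sum over $l'\le l$ using the Cauchy–Schwarz inequality. □

LEMMA 4.5. *The variables $D_n^2$, for $n$ sufficiently large, are uniformly integrable.*

PROOF. Suppose that $C_k(X_i,\mathcal X_n)$ is complete, and let $C$ be either this cell or $C_{k+1}(X_i,\mathcal X_n)$. Almost surely $F(C)>0$, so $t_l/2<F(C)\le t_l$ for some $l$. Then $J_{i,l}=1$, and $W_{t_l}(X_i)$ contains $C$ and the first $k$ neighbors of $X_i$. Now $nG(C)$ is the $F$-average of $nF(C)\rho$ over $C$. By convexity, $|\phi(nG(C))|\le b_{n,l}(X_i)$, where

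$$b_{n,l}:=2T_{t_l}\big[\Phi(2^{l-1}\rho)+\Phi(2^l\rho)\big]+c\log(1+2^lT_{t_l}\rho).$$

Deleting $X_n$ changes the term of another point $X_i$ only if its cell is complete and $X_n$ is among its first $k$ neighbors. The cell then becomes $C_{k+1}(X_i,\mathcal X_n)$. Hence $|D_n|\le2Z(b_n)$ in the case of $\nu_n^*$. For $\nu_n$ we must add the term of $X_n$ when its own cell is incomplete, and this tends to zero in $L^2$ by (2.6).

The function $s\mapsto\|\Phi(s\rho)\|_q^2$ is convex, so its value at $s$ is at most its average over $[s/2,3s/2]$. Thus (2.3) and Lemma 4.3 give

$$\sum_l\pi_l\sup_n\|b_{n,l}\|_p^2<\infty.$$

For fixed $l$, the functions $b_{n,l}^p$ are uniformly integrable. Indeed, one can split the bracket in $b_{n,l}$ into a bounded part and a part with small $L^q$ norm, and apply Lemma 4.3.

Put $b'_{n,l}:=\min(b_{n,l},m)\mathbf 1_{E_{t_l}}\mathbf 1\{|l|\le m\}$. Lemmas 4.1 and 4.4 now show that

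$$\lim_{m\to\infty}\limsup_{n\to\infty}\|Z(b_n)-Z(b_n')\|_2=0.$$

Given $X_n$, the number of $i<n$ with $X_i\in E_{t_l}$ and $X_n\in W_{t_l}(X_i)$ is binomial with mean at most $c2^l$, by Lemma 4.1. So for fixed $m$ the variables $Z(b'_n)$ are bounded in $L^4$, and the lemma follows. □

The same bounds show that each summand of $S_n(\mathcal X_n)$ is square integrable for large $n$.

4.3. *The local limit.* Put $\tau_{n,y}(x):=(nf(y))^{1/d}(x-y)$. At a Lebesgue point $y$ with $f(y)>0$, the rescaled intensity $f(y+(nf(y))^{-1/d}\,\cdot\,)/f(y)$ tends to $1$ locally in $L^1$. Poisson approximation of the multinomial law then gives the following fact.

**(L)** If $m/n\to s\in(0,1]$, the restriction of $\tau_{n,y}\mathcal X_m$ to any ball converges in total variation to that of $\mathcal H_s$. At two distinct such points $y$ the convergence holds jointly, with independent limits.

Define

$$D(\beta,\mathcal Y):=\phi(\beta|C_k(\mathbf 0,\mathcal Y)|)+\sum_x\big[\phi(\beta|C_k(x,\mathcal Y\cup\mathbf 0)|)-\phi(\beta|C_{k+1}(x,\mathcal Y\cup\mathbf 0)|)\big],\tag{4.3}$$

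where the sum is over the $x\in\mathcal Y$ having $\mathbf 0$ among their first $k$ neighbors. For $\mathcal Y=\mathcal H$, the expected number of such $x$ is $k$, by the Mecke formula. Put $D_\infty:=h(X)D(\rho(X),\mathcal H)$.

LEMMA 4.6. *We have $D_\infty\in L^2$. For each $\eta>0$ there is a bounded measurable $\Psi(y,\mathcal Y)$, depending on $\mathcal Y$ only through a fixed ball, such that*

$$\limsup_{n\to\infty}\|D_n-\Psi(X_n,\tau_{n,X_n}\mathcal X_{n-1})\|_2\le\eta,\qquad\|D_\infty-\Psi(X,\mathcal H)\|_2\le\eta.$$

PROOF. Obtain $D^M$ from (4.3) by keeping only the terms of those points $x$, including the origin, with $R_{k+1}(x,\mathcal Y\cup\mathbf 0)\le M$. It depends only on the points within distance $2M$ of the origin. Almost surely $D^M(\beta,\mathcal H)=D(\beta,\mathcal H)$ for large $M$.

Fix $\varepsilon>0$ and write $C_j=C_j(X_i,\mathcal X_n)$. Call $i$ *typical* if, whenever $y$ is $X_i$ or one of its first $k$ neighbors, we have $(nf(y))^{1/d}R_{k+1}(X_i,\mathcal X_n)\le M$ and

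$$|h(X_i)\phi(nG(C_j))-h(y)\phi(ng(y)|C_j|)|\le\varepsilon,\qquad j=k,k+1.$$

Condition on $X_1=x$, a Lebesgue point of $f,g,h$ with $f(x)g(x)>0$. By (L), $nf(x)|C_j|$ converges in law to $\Gamma_j$. By (L) and the Lebesgue point property, $G(C_j)/|C_j|\to g(x)$ in probability, and the values of $f,g,h$ at the first $k$ neighbors converge in probability to their values at $x$. Since $\phi$ is almost everywhere continuous,

$$\limsup_{n\to\infty}P[1\text{ is not typical}]\le P[\Gamma_{k+1}\ge\kappa M^d].$$

Let $I$ be the set of $i$ such that $X_n$ is among the first $k$ neighbors of $X_i$. By exchangeability, $\mathbb E\operatorname{card}I\le k$, and the expected number of nontypical $i\in I$ is at most $kP[1\text{ is not typical}]$. If all of $I\cup\{n\}$ is typical, then

$$|D_n-h(X_n)D^M(\rho(X_n),\tau_{n,X_n}\mathcal X_{n-1})|\le\varepsilon(1+2\operatorname{card}I).$$

As $\varepsilon$ is arbitrary, the left side tends to zero in probability when $n\to\infty$ and then $M\to\infty$.

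By (L), it follows that $D_n\to D_\infty$ in law, and Lemma 4.5 gives $D_\infty\in L^2$. Choose $N$ so that truncation at $\pm N$ changes $D_\infty$, and $D_n$ for large $n$, by at most $\eta/2$ in $L^2$. Let $\Psi$ be $h(y)D^M(\rho(y),\mathcal Y)$ truncated at $\pm N$. Bounded convergence gives both estimates when $M$ is large. □

LEMMA 4.7. *For every $\beta>0$, the integral in* (2.2) *converges absolutely, and*

$$\mathbb ED(\beta,\mathcal H)=\Delta_{\phi,k}(\beta),\qquad\int_0^1\mathbb E\big[\mathbb E[D(\beta,\mathcal H)\mid\mathcal H_s]^2\big]\,ds=V_{\phi,k}(\beta).$$

PROOF. By Fubini's theorem, (2.3) implies $\int\Phi(s)^2s^{k-1}e^{-\varepsilon s}ds<\infty$ for all $\varepsilon>0$. Since $\phi^*(t)\le\Phi(t)+\Phi(1)+c\log(2+t)$, we have $\phi\in\mathcal G_k$. By the Mecke formula and translation invariance, the two parts of the sum in (4.3) have means $kM_{\phi,k}(\beta)$ and $kM_{\phi,k+1}(\beta)$. This proves the first identity.

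Write $\Gamma=|C_k(\mathbf 0,\mathcal H)|$, $\xi=\phi(\beta\Gamma)$ and $\xi^y=\phi(\beta|C_k(\mathbf 0,\mathcal H\cup y)|)$. Then $\xi^y=\xi$ unless $y\in C_k(\mathbf 0,\mathcal H)$, and the Mecke formula gives

$$\int\mathbb E[(\xi^y)^2\mathbf 1\{y\in C_k(\mathbf 0,\mathcal H)\}]\,dy=k\,\mathbb E[\xi^2].$$

So $\mathbb E[(\xi^y)^2]$, and with it the integrand of (2.2), is locally integrable.

For large $|y|$, both $\xi$ and $\xi^y$ differ from $\xi\mathbf 1\{R_k(\mathbf 0,\mathcal H)<|y|/2\}$ by at most $\phi^*(\beta\Gamma)\mathbf 1\{\Gamma\ge\kappa(|y|/2)^d\}$, which is exponentially small in $L^2$. The truncated variables at $\mathbf 0$ and $y$ are independent. Hence the integrand of (2.2) decays exponentially.

Put $H_R:=\sum_{x\in\mathcal H\cap B_R(\mathbf 0)}\phi(\beta|C_k(x,\mathcal H)|)$. The Mecke formula now shows that $H_R\in L^2$ and

$$|B_R(\mathbf 0)|^{-1}\operatorname{Var}H_R\to V_{\phi,k}(\beta).$$

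On the other hand, Last and Penrose ([15], Theorem 1.5) show that every square integrable functional $H$ of $\mathcal H$ satisfies

$$\operatorname{Var}H=\int_{\mathbb R^d}\int_0^1\mathbb E\big[\mathbb E[H(\mathcal H\cup y)-H(\mathcal H)\mid\mathcal H_s]^2\big]\,ds\,dy.\tag{4.4}$$

After translation by $-y$, the increment of $H_R$ consists of the terms of (4.3) belonging to points of $B_R(-y)$.

The computation in Lemma 4.4 applies to $\mathcal H$, with the origin in place of $X_n$, cells of volume $2^l$ in place of $W_{t_l}$, and the constants $b_l=\phi^*(\beta2^{l-1})+\phi^*(\beta2^l)$. Here (4.2) follows from the Mecke formula, and $T^*$ preserves constants. Thus the sum of the absolute values of the terms in (4.3) is in $L^2$. The terms with $|x|\ge r$ involve only levels $2^l\ge\kappa r^d$, so their absolute sum has $L^2$ norm at most $ce^{-r^d/c}$. Taking $H=H_R$ in (4.4), dividing by $|B_R(\mathbf 0)|$ and letting $R\to\infty$ gives the second identity. □

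PROOF OF THEOREM 2.1. Let $\mathcal A_i=\sigma(X_1,\dots,X_i)$, and let $D_{n,i}=S_n(\mathcal X_n)-S_n(\mathcal X_n\setminus\{X_i\})$, which has the law of $D_n$. Then $S_n(\mathcal X_n)-\mathbb ES_n(\mathcal X_n)$ is the sum of the martingale differences

$$Y_{n,i}=\mathbb E[D_{n,i}\mid\mathcal A_i]-\mathbb E[D_{n,i}\mid\mathcal A_{i-1}].$$

Their squares are uniformly integrable by Lemma 4.5, so the array $n^{-1/2}Y_{n,i}$ satisfies the Lindeberg condition. By the martingale CLT ([10], Corollary 3.1), both (2.4) and (2.5) will follow from

$$\frac1n\sum_{i=1}^n\mathbb E[Y_{n,i}^2\mid\mathcal A_{i-1}]\to\sigma^2(h)\quad\text{in }L^1.\tag{4.5}$$

Fix $s\in(0,1)$ and let $i=\lceil ns\rceil$. Take $\Psi$ from Lemma 4.6, and put

$$\Psi_{n,i}=\Psi\big(X_i,\tau_{n,X_i}(\mathcal X_n\setminus\{X_i\})\big),\qquad\Psi_s(y,\mathcal Y)=\mathbb E\Psi(y,\mathcal Y\cup\mathcal H_{1-s}).$$

Applying (L) to $X_{i+1},\dots,X_n$ shows that $\mathbb E[\Psi_{n,i}\mid\mathcal A_i]-\Psi_s(X_i,\tau_{n,X_i}\mathcal X_{i-1})\to0$ in $L^2$. For $a=1,2$, applying (L) at one and at two points gives the limits of the first two moments of the left side below, and hence

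$$\int\Psi_s(y,\tau_{n,y}\mathcal X_{i-1})^a\,F(dy)\to\mathbb E[\Psi_s(X,\mathcal H_s)^a]\quad\text{in }L^2.$$

So the conditional variance of $\mathbb E[\Psi_{n,i}\mid\mathcal A_i]$ given $\mathcal A_{i-1}$ tends in $L^1$ to $\operatorname{Var}\Psi_s(X,\mathcal H_s)$. Conditional expectations contract $L^2$, so letting $\eta\downarrow0$ in Lemma 4.6 yields

$$\mathbb E[Y_{n,i}^2\mid\mathcal A_{i-1}]\to\mathbb E\big[\mathbb E[D_\infty\mid X,\mathcal H_s]^2\big]-(\mathbb ED_\infty)^2\quad\text{in }L^1.$$

The $L^1$ norms are bounded uniformly in $s$, so we may integrate over $s\in(0,1)$. By Lemma 4.7, the right side integrates to $\sigma^2(h)$, which is at most $\mathbb E[D_\infty^2]$. This proves (4.5). □

## 5. Proofs of Proposition 2.1 and Theorems 2.2 and 2.3.

5.1. *Proof of Proposition 2.1.* We combine comparisons of convex caps, in the spirit of Bárány and Larman [1], with Gaussian wave packets of the kind used by Córdoba and Fefferman [6]. Constants here depend only on $d$ and $\varepsilon$.

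Let $E=\{x\in A:v\le|A_x|\le2v\}$, and let $u\ge0$ vanish outside $A$. By summing over dyadic values of $v$, it suffices to prove

$$\int_E\Big(\int_{A_x}u\Big)^2dx\le cv^{2-\varepsilon}\int u^2.\tag{5.1}$$

This is trivial unless $v$ is small.

*Step 1: A frequency for each cell.* By the Brunn–Minkowski inequality, $\Lambda(x):=|A_x|^{1/d}$ is concave on $A-K$, whose interior contains $E$. Discard the null set where it is not differentiable, and put $\xi_x=-\nabla\Lambda(x)/\Lambda(x)$. Then

$$0\le\Lambda(x')\le\Lambda(x)\big(1-\xi_x\cdot(x'-x)\big),\qquad x'\in A-K.\tag{5.2}$$

Since $\mathbf 0\in K$ and $x\in A$, we may take $x'=y\in A$, or $x'=x-z$ with $z\in K$. This gives

$$\xi_x\cdot(y-x)\le1\quad(y\in A),\qquad\xi_x\cdot z\ge-1\quad(z\in K).\tag{5.3}$$

Define the caps

$$P_x=\{y\in A:|\xi_x\cdot(y-x)|\le1\},\qquad Q_x=\{z\in K:|\xi_x\cdot z|\le1\},$$

and the symmetric convex bodies $N_x=A_x-A_x$ and $U_x=(P_x-P_x)\cap(Q_x-Q_x)$. By (5.3), $A_x=P_x\cap(x+Q_x)$, so $N_x\subset U_x$.

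A convex body $P$ with centroid $y_0$ contains $y_0+(P-P)/(d+1)$. If $y_0,z_0$ are the centroids of $P_x,Q_x$, it follows that $y_0+U_x/(d+1)\subset A_{y_0-z_0}$. Also $\xi_x\cdot(y_0-z_0-x)\ge-2$, so (5.2) gives $|U_x|\le(3(d+1))^d|A_x|$.

The nested symmetric bodies $N_x\subset U_x$ thus have comparable volumes, and John's theorem gives $U_x\subset cN_x$. Let $\Sigma_x$ be the covariance matrix of the uniform law on $A_x$, and let $\mathcal E_x=\Sigma_x^{1/2}B_1(\mathbf 0)$. By John's theorem again,

$$c^{-1}\mathcal E_x\subset N_x\subset U_x\subset c\,\mathcal E_x,\qquad|\mathcal E_x|\le cv.\tag{5.4}$$

*Step 2: Separation in position or frequency.* Fix $x,x'\in E$ and put $\theta=\xi_x-\xi_{x'}$. Let $R$ be the least number in $[1,\infty)$ with $A_x-A_{x'}\subset R(N_x+N_{x'})$. Let $\Omega=\max\{\theta\cdot w:w\in U_x\cap U_{x'}\}$. We claim that

$$x'-x\in16R^2U_x\qquad\text{or}\qquad\Omega^2\ge\frac1{16R}.\tag{5.5}$$

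Write $U_x\cap U_{x'}=\mathsf P\cap\mathsf Q$, where $\mathsf P=(P_x-P_x)\cap(P_{x'}-P_{x'})$ and $\mathsf Q=(Q_x-Q_x)\cap(Q_{x'}-Q_{x'})$. Put $Z=(A_x-x)\cup(A_{x'}-x')$ and

$$\alpha=2+\max_{w\in A_x-A_{x'}}|\theta\cdot w|,\qquad\gamma=1+\max_{z\in Z}|\theta\cdot z|.$$

Since $x\in A_x$ and $x'\in A_{x'}$, each element of $Z$ is a difference of two elements of $A_x-A_{x'}$. Hence $\gamma\le2\alpha$.

For $y\in A_x$, (5.3) gives

$$1\ge\xi_{x'}\cdot(y-x')=\xi_x\cdot(y-x)-\xi_x\cdot(x'-x)-\theta\cdot(y-x')\ge-\alpha.$$

By convexity of $A$, it follows that $A_x\cup A_{x'}\subset x'+\alpha(P_{x'}-x')$. The same holds with $x$ and $x'$ exchanged. So $Z$ and $A_x-A_{x'}$ both lie in $\alpha\mathsf P$.

Similarly, convexity of $K$ and $\mathbf 0\in K$ give $Z\subset\gamma(Q_x\cap Q_{x'})$. So $Z$, $N_x$ and $N_{x'}$ all lie in $\gamma\mathsf Q$. Combining these inclusions,

$$Z\subset2\alpha(\mathsf P\cap\mathsf Q),\qquad A_x-A_{x'}\subset\max(\alpha,2R\gamma)(\mathsf P\cap\mathsf Q).\tag{5.6}$$

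If $\alpha\le4R$, the second inclusion gives the first alternative in (5.5). If $\alpha>4R$, then $\alpha-2\ge\alpha/2$, and applying $\theta$ to (5.6) gives

$$\Omega\ge\frac{\gamma-1}{2\alpha},\qquad\Omega\ge\min\Big(\frac12,\frac{\alpha}{4R\gamma}\Big).$$

If the minimum is $1/2$, we are done. Otherwise $\gamma>2$, and multiplying the two bounds gives $\Omega^2\ge1/(16R)$. This proves (5.5).

*Step 3: Almost orthogonality.* Let $L=v^{-\varepsilon/(4d)}$, which we may assume is at least $2$. For $s\in\mathbb R$, define

$$\chi_x(y)=\exp\Big(-\frac{(y-x)\cdot\Sigma_x^{-1}(y-x)}{2L^2}\Big),\qquad w_{x,s}(y)=\chi_x(y)\,e^{is\xi_x\cdot(y-x)}.$$

Put $\Pi=(\Sigma_x^{-1}+\Sigma_{x'}^{-1})^{-1}$. Gaussian integration shows that $|\int w_{x,s}\overline{w_{x',s}}\,dy|$ equals

$$(2\pi L^2)^{d/2}\sqrt{\det\Pi}\,\exp\Big(-\frac{(x-x')\cdot(\Sigma_x+\Sigma_{x'})^{-1}(x-x')}{2L^2}-\frac{s^2L^2}2\,\theta\cdot\Pi\theta\Big).$$

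We estimate this using (5.4). First, $\det\Pi\le\det\Sigma_x\le cv^2$. Second, the ellipsoid $(\Sigma_x+\Sigma_{x'})^{1/2}B_1(\mathbf 0)$ lies in $c(N_x+N_{x'})$, while $A_x-A_{x'}\subset x-x'+N_x+N_{x'}$. So the first quadratic form is at least $(R-1)^2/c$. Third, $U_x\cap U_{x'}\subset c\,\Pi^{1/2}B_1(\mathbf 0)$, so $\theta\cdot\Pi\theta\ge\Omega^2/c$. Therefore

$$\Big|\int w_{x,s}\overline{w_{x',s}}\,dy\Big|\le cL^dv\exp\Big(-\frac1c\Big[\frac{(R-1)^2}{L^2}+s^2L^2\Omega^2\Big]\Big).$$

Suppose that $|s|\ge L^{-1/8}$. If $R>L^{3/2}$, the bracket is at least $L/4$. If $R\le L^{3/2}$, then by (5.5) either the bracket is at least $L^{1/4}/16$, or $x'\in x+16L^3U_x$. Consequently,

$$\int_E\Big|\int w_{x,s}\overline{w_{x',s}}\,dy\Big|\,dx'\le cL^dv\big(L^{3d}v+e^{-L^{1/4}/c}\big)\le cv^{2-\varepsilon}.$$

Schur's test, applied to this Gram kernel, gives

$$\int_E\Big|\int u\,w_{x,s}\,dy\Big|^2dx\le cv^{2-\varepsilon}\int u^2,\qquad|s|\ge L^{-1/8}.\tag{5.7}$$

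For every $s$, the left side is also at most $c\int u^2$, because $A$ is bounded.

*Step 4: Removing the oscillation.* Choose a smooth $\psi_0\ge0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For an integer $m\ge32d/\varepsilon$, put

$$\psi(r)=\sum_{j=0}^m(-1)^j\binom mj\psi_0(r-4j).$$

Then $\psi\ge0$ on $(-\infty,1]$ and $\psi=1$ on $[-1,1]$. Also $\psi(r)=\int a(s)e^{isr}ds$, where $a$ is a Schwartz function times $(1-e^{-4is})^m$. In particular $|a(s)|\le c|s|^m$.

By (5.3), $\psi(\xi_x\cdot(y-x))$ is nonnegative on all of $A$ and equals $1$ on $A_x$. By (5.4), $\chi_x\ge1/c$ on $A_x$. Hence

$$\int_{A_x}u\le c\int u(y)\chi_x(y)\psi(\xi_x\cdot(y-x))\,dy=c\int a(s)\int u\,w_{x,s}\,dy\,ds.$$

Take the norm in $L^2(E,dx)$, apply Minkowski's inequality, and split the integral at $|s|=L^{-1/8}$. By (5.7), the result is at most $c(v^{1-\varepsilon/2}+L^{-m/8})(\int u^2)^{1/2}$. Since $L^{-m/8}\le v$, this proves (5.1). □

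5.2. *Proof of Theorem 2.2.* For $\phi\in\mathcal G_k$, put

$$\Phi(t)=2\int_{\min(t/2,1)}^1\phi^*(s)\frac{ds}s+\int_0^{t+1}\phi^*(\max(s,1))\,ds.$$

Both terms have nondecreasing derivatives, so $\Phi$ is convex. The first term dominates $\phi^*$ on $(0,1]$, and the second dominates it on $[1,\infty)$.

The first term equals $2\int_{1/2}^\infty\phi^*(at)\mathbf 1\{at\le1\}\,da/a$, so it belongs to $L^2(t^{k-1}dt)$ by Minkowski's inequality. The second is at most $(t+1)\phi^*(t+1)$. Since $\Phi(s\rho)\le\Phi(s/c)+\Phi(cs)$, condition $(\mathrm M_q)$ holds for every $q$, and Theorem 2.1 applies.

We next check (2.6), which is trivial in case (i). Put $Y=nF(X_1+\mathcal K)$. Given $X_1$, its cell is incomplete with probability at most $2^ke^{-Y/4}$. Since $\phi^*$ is subexponential at infinity, the expectation in (2.6) is at most $c\,\mathbb EH(Y)$, where

$$H(y)=\big(1+\phi^*(\min(y/c,1))^2\big)e^{-y/5}$$

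is nonincreasing. In case (ii), $H$ is bounded and $Y\to\infty$ almost surely, so (2.6) holds.

In case (iii), we have $P[Y\le y]\le c(y/n)^{1/d}$. For a half-line, this holds because $Y/n$ is uniform. For a convex support $A$, it follows from $F(x+\mathcal K)\ge\operatorname{dist}(x,\partial A)^d/c$. Hence, by (2.7),

$$\mathbb EH(Y)\le cn^{-1/d}\int_0^\infty H(y)y^{1/d-1}dy\to0.$$

For sharpness, take the cube $[0,1]^d$ and $\mathcal K=\{z:z_d>|(z_1,\dots,z_{d-1})|\}$. Let $x$ lie at a small depth $s$ below the central part of the top face. Then $G(x+\mathcal K)=as^d$ for a constant $a>0$, and the cell of $x$ is incomplete with probability at least $1/2$. All summands are nonnegative, so for some $s_n>0$,

$$\mathbb E[\langle1,\nu_n\rangle^2]\ge c^{-1}\int_0^{s_n}\phi(nas^d)^2\,ds.$$

This integral diverges when (2.7) fails. □

5.3. *Proof of Theorem 2.3.* Choose unit vectors $e\in\partial\mathcal K$ and $w\in\mathcal K$, and a linear functional $\lambda$ that is positive on $\mathcal K$ and vanishes at $e$. For $j\ge1$, put $z_j=-5^je-w/j$. These points have three properties:

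- Both $\mathbf 0$ and $e$ lie in $z_j+\mathcal K$, and $|z_j|<|z_j-e|\le5^j+2$.
- For $i>j$, we have $|z_i-z_j|\ge4\cdot5^j-1>5^j+2$.
- For $i<j$, we have $\lambda(z_i-z_j)<0$, so $z_i\notin z_j+\overline{\mathcal K}$.

Let $n=2^m$ and $N=\lfloor n/m^2\rfloor$. Dilate the configuration $z_1,\dots,z_N,\mathbf 0,e$ by a large factor, and center open balls $O_1,\dots,O_N,O',O''$ at the resulting points. Give $O''$ volume $2/n$ and every other ball volume $1/(2n)$.

If the dilation is large enough, the following holds for every $x\in O_j$. As $r$ grows, $B_r^{\mathcal K}(x)$ covers $O'$ before meeting any ball other than $O_j$ and $O'$. It then covers $O''$ before meeting any further ball.

Make this construction for all $m\ge m_0$, with $m_0$ so large that the total volume is less than one, and add one ball with the missing volume. Translate these pieces so that the distance between any two exceeds both their diameters. Let $O$ be their union.

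Fix $n=2^m$, and let $S(\cdot)$ be the total mass of either version of the measure. Each summand lies in $[0,1]$ and cannot decrease when points are added. Let $\mathcal Y$ consist of $n-k$ independent uniform points in $O\setminus(O'\cup O'')$. Form $\mathcal X$ by adding $k$ more such points, and form $\mathcal X'$ by adding instead $k$ independent uniform points in $O'$. Each of $\mathcal X$ and $\mathcal X'$ has the law of $\mathcal X_n$ conditioned on an event whose probability is bounded away from zero. Tightness would therefore imply

$$S(\mathcal X')-S(\mathcal X)=O_P(n^\gamma).\tag{5.8}$$

Suppose that $x$ is the only point of $\mathcal Y$ in some $O_j$. Its cell in $\mathcal Y$ contains $O''$, so its summand is $0$. Its cell in $\mathcal X'$ is complete and has $F$-measure at most $1/n$, so its summand is $1$.

The number of such $x$ is at most $N$, and its mean is asymptotic to $\frac12e^{-1/2}N>N/4$. Hence, for large $m$, we have $S(\mathcal X')-S(\mathcal Y)\ge N/8$ with probability at least $1/8$. On the other hand, exchangeability gives $\mathbb E|S(\mathcal X)-S(\mathcal Y)|\le k+k^2$. Since $N/n^\gamma\to\infty$, this contradicts (5.8). □
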